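\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\V}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\DeclareMathOperator{\sgn}{sgn}
\setlist[enumerate]{label=\textnormal{(\roman*)},itemsep=2pt,topsep=4pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Optimism and the Size of Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Whitmeyer has shown that, among continuous evaluations lying between a mechanism's worst and best equilibrium payoffs, only the maximum supports the revelation principle. I remove both hypotheses: under any preference that ranks sure payoffs by size, every mechanism can be matched by a truthful direct one if and only if the principal is an optimist. I then show that larger message spaces are no remedy. For every monotone evaluation other than the maximum there is one environment, with two agents, three independent types each, private values, and four outcomes, in which a limit of $m$ messages is costly for every $m$. The cost is $e^{-\Theta(m)}$. Under Whitmeyer's hypotheses alone, bounded message spaces are uniformly approximately optimal if and only if the principal is an optimist about intervals.
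\end{abstract}

To choose a mechanism is to choose a game, and a game may have many equilibria. The revelation principle assures a principal that she gives up nothing by asking the agents for their types, but its proof copies one equilibrium and ignores the rest. \citet{W26a} shows that the principal must ignore them too. Suppose she scores the set of her equilibrium payoffs by a function that is Hausdorff continuous and \textit{internal}, meaning that it lies between the set's smallest and largest members. Then truthful direct mechanisms are without loss in all environments only if that function is the maximum.

His theorem leaves her two ways out. Her preference might be discontinuous or incomplete: she might, for instance, compare best equilibria first and use worst equilibria to break ties. Or she might accept a slightly larger class of mechanisms. In each of the counterexamples behind that theorem, one extra message per agent restores her first best. Could a cautious principal have a revelation principle of her own, with somewhat more messages than types?

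My first theorem closes the first way out. Take any transitive preference over sets of payoffs that ranks sure payoffs by size. Every mechanism can be matched by a truthful direct one exactly when the principal is indifferent between each set and its maximum. Continuity, internality, and completeness play no part, and it is enough to test two-agent environments with private values and independent uniform types.

My second theorem, which is the main one, closes the second. Let the evaluation be monotone, as are the worst case and all weighted averages of the worst and best cases. Then \textbf{either the principal is an optimist, or there is a finite environment in which no finite number of messages is enough}. Up to a rescaling of her payoffs, the same small environment serves for every such principal. In it, the number of messages she needs in order to come within $\varepsilon$ of her value is of exact order $\log(1/\varepsilon)$.

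Monotonicity cannot be dropped from that statement, and my third theorem says what holds without it. For a continuous internal evaluation, the loss from limiting the number of messages vanishes uniformly over environments with given types and bounded stakes if and only if every \textit{interval} is evaluated at its right endpoint. I end by showing that two types per agent already defeat any given number of messages, so thoroughly that a pessimist gains almost nothing from communication.

\subsection*{Related papers}

The closest work is \citet[Theorem 3.1]{W26a}, whose model I adopt. As there, the sufficiency of optimism is the classical revelation principle.\footnote{See \citet{DHM79} and \citet{M82}.} My first theorem uses two of his ideas: that a direct mechanism is pinned down once it must reproduce the type profile, and that an added message can dominate lying and then be dominated by the truth. \citet{W26b} proves a parallel result for obedient recommendations, also assuming continuity and internality, and studies the monotone evaluations that I use. Both papers compare direct devices or mechanisms with unrestricted ones.\footnote{The problem of building a game with a prescribed set of equilibrium payoffs is treated by \citet{LSV11}.}

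Extra messages are the standard tool of full implementation. \citet{MR90} show that types augmented by auxiliary messages suffice, and \citet{DS94} give a finite environment with a social choice function that can be implemented only with infinitely many messages. These results concern the exact implementation of a given rule. The values I compare are suprema, so I must also exclude approximate solutions of a fixed size, and do so for every monotone evaluation other than the maximum.

Approximate solutions of growing size are the subject of virtual implementation. The large mechanisms below unravel one step at a time, an idea I take from \citet{AM92} and from the traveler's dilemma of \citet{B94}. My lower bounds show that the growth can be unavoidable. They find a set of messages closed under best replies, in the spirit of \citet{BW91}, and the main one does so with the help of a wholly indifferent type, who resembles the faulty players of \citet{E02}.

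\section{Sketches}\label{sec:sketches}

Begin with direct mechanisms. Without continuity, finite sets of payoffs no longer stand in for the others, and a target set $S$ must be produced exactly. To do this with private values, I give a real decision to only one type of each agent. All other types strictly prefer the truth, and their effect on payoffs can be subtracted away. The two remaining types then play any two-player game I like, and extra messages add actions to that game.

Let $b=\max S$. If $b$ is the top of a nondegenerate interval in $S$, the good equilibrium is not strict, and I do not try to make it unique. Instead I add an action that leaves just two equilibrium payoffs, $b-1$ and $b$. A second game reduces $\{b-1,b\}$ to $\{b\}$. The revelation principle makes $S$ at least as good as $\{b-1,b\}$, and that set at least as good as $\{b\}$.

\subsection{Bounded messages}

There is a prize that both high and low types rank first. The principal wants it awarded when both agents are high and withheld when both are low. She asks each agent for a number, and the prize becomes likelier as the smaller number rises. An agent who names the weakly larger number risks a task, which low types dislike and high types enjoy. High types name the largest number, while low types undercut each other down to zero. The task needs some probability even at the top, so the prize is never certain, but each additional number halves the shortfall.

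Why can no mechanism of fixed size drive the shortfall to zero? Suppose some pair of messages almost guarantees the prize. The agents would like to pool on that pair, but a mechanism can use very small incentives to lead them away from it. Here a third, indifferent type matters. Let agent 1's indifferent type send his half of the pair, and rank agent 2's messages by their shortfall against it. With few messages and a tiny initial shortfall, either all these shortfalls are small or the ranking has a large multiplicative jump while they are still small. Messages beyond the jump are too costly against the indifferent type to be best replies. So there is an equilibrium in which everyone almost always gets the prize.

\subsection{Intervals}

A principal with spare messages can also add equilibria. If she collects $K$ reports from each agent and acts on a random one, her payoff set becomes an average of $K$ copies of the original, which is nearly an interval. Optimism about intervals is therefore almost as useful to her as optimism. For the converse, I add together many small copies of a hard environment. A large mechanism solves them all. A small one that aims high is left with a good and a bad equilibrium in each copy, and their sums fill an interval that she dislikes.

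\section{The Design Problem}\label{sec:model}

An \textit{environment} $E$ consists of finitely many agents with finite type sets $T_i$, a full-support common prior $p$ on $T=\prod_iT_i$, a finite set of outcomes $X$, utilities $u_i(x,t)$, and a payoff $v(x,t)$ for the principal. Payoffs extend to lotteries by taking expectations. Values are \textit{private} if $u_i$ depends on $t$ only through $t_i$, and in that case type $t_i$ is \textit{indifferent} if $u_i(\cdot,t_i)$ is constant. When there are two agents, $j$ denotes the one who is not $i$.

A \textit{mechanism} $M$ consists of finite nonempty message sets $A_i$ and a rule $g\colon A=\prod_iA_i\to\Delta(X)$. An \textit{equilibrium} is a Bayesian Nash equilibrium, possibly mixed, of the game in which each agent learns his type and all send messages at once. The mechanism is \textit{direct} if $A_i=T_i$ for all $i$, and a direct mechanism is \textit{truthful} if honest reporting is an equilibrium. Let $\Pi(M,\sigma)$ be the principal's \textit{ex ante} payoff under the strategy profile $\sigma$, and let $S(M)$ be the set of her equilibrium payoffs.

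The equilibria of $M$ form a nonempty compact semialgebraic set, and such a set has finitely many connected components \citep[\S2.4]{BCR98}. Hence $S(M)$ belongs to
\[\cS\coloneqq\{\text{nonempty finite unions of compact intervals of }\R\},\]
where points count as intervals. Every member of $\cS$ arises (Lemma~\ref{lem:games}), so $\cS$ is exactly the domain on which the principal's attitude matters.

By the classical revelation principle, every equilibrium payoff of every mechanism is the honest payoff of a truthful direct mechanism. Truthful direct mechanisms form a nonempty polytope on which that payoff is linear. So each environment has a truthful direct mechanism $D^*$ with
\begin{equation}\label{eq:best}
\max S(D^*)\geq\max S(M)\qquad\text{for every mechanism }M.
\end{equation}

\subsection{Preferences and evaluations}

A \textit{preference} is a reflexive and transitive relation $\succsim$ on $\cS$ such that $\{s\}\succsim\{s'\}$ if and only if $s\geq s'$. It need not be complete. An \textit{evaluation} is a function $\V\colon\cS\to\R$ with $\V(\{s\})=s$ for all $s$. It is \textit{internal} if $\min S\leq\V(S)\leq\max S$ for all $S$, and \textit{continuous} if it is continuous in the Hausdorff distance $d_H$. It is \textit{monotone} if
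\[\min S\leq\min S'\ \text{ and }\ \max S\leq\max S'\quad\implies\quad\V(S)\leq\V(S').\]
A monotone evaluation is internal and satisfies $\V(S)=\V([\min S,\max S])$, but it need not be continuous.\footnote{For continuous evaluations of correlation devices, \citet{W26b} derives this form from the requirement that raising the principal's payoff function pointwise never lowers her evaluation.}

Given an evaluation, let $V(E)$ be the supremum of $\V(S(M))$ over all mechanisms. Let $V^T(E)$ be the supremum over truthful direct mechanisms, and let $V_m(E)$ be the supremum over mechanisms with at most $m$ messages per agent.

\section{The Characterizations}\label{sec:main}

The converse to the revelation principle needs no regularity.

\begin{theorem}\label{thm:direct}
For any preference $\succsim$, the following are equivalent:
\begin{enumerate}
\item In every environment, each mechanism $M$ admits a truthful direct mechanism $D$ with $S(D)\succsim S(M)$.
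\item In every environment with two agents, private values, and independent uniform types, each mechanism $M$ admits a direct mechanism $D$, truthful or not, with $S(D)\succsim S(M)$.
\item $S\sim\{\max S\}$ for every $S\in\cS$.
\end{enumerate}
\end{theorem}

Since $\cS$ is dense among the nonempty compact subsets of $\R$, this contains the equivalence of (ii) and (iii) in \citet[Theorem 3.1]{W26a}. The next result replaces direct mechanisms by mechanisms of any bounded size, even a size tailored to the environment.

\begin{theorem}\label{thm:bounded}
For any monotone evaluation $\V$, the following are equivalent:
\begin{enumerate}
\item $V^T(E)=V(E)$ for every environment $E$.
\item For every environment $E$ there is an $m$ with $V_m(E)=V(E)$.
\item $\V(S)=\max S$ for every $S\in\cS$.
\end{enumerate}
More precisely, suppose $\gamma\coloneqq b-\V([a,b])>0$. There is an environment $E$ with two agents, three independent uniform types each, private values, and four outcomes such that
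\begin{equation}\label{eq:rate}
\gamma\cdot192^{-m}\ \leq\ V(E)-V_m(E)\ \leq\ 4(b-a)\cdot2^{-m}\qquad\text{for every }m\geq1.
\end{equation}
The lower bound holds even if only one of the two agents is limited to $m$ messages.
\end{theorem}

In particular, this environment has no optimal mechanism. My last theorem returns to Whitmeyer's hypotheses and dispenses with monotonicity.

\begin{theorem}\label{thm:uniform}
For any continuous internal evaluation $\V$, the following are equivalent:
\begin{enumerate}
\item For all type sets $(T_i)_i$ and all $R,\varepsilon>0$, there is an $m$ such that $V_m(E)\geq V(E)-\varepsilon$ in every environment $E$ with those type sets and $|v|\leq R$.
\item $\V([a,b])=b$ whenever $a\leq b$.
\end{enumerate}
When they fail, there is also a single environment $E$, with two agents and independent uniform types, in which $V_m(E)<V(E)$ for every $m$.
\end{theorem}

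Unlike those for the first two theorems, the counterexamples for this one have interdependent values.

\subsection{The role of monotonicity}

Without monotonicity, neither (i) nor (ii) of Theorem~\ref{thm:bounded} implies optimism. The first example below also shows why Theorem~\ref{thm:direct} compares mechanisms rather than suprema.

\begin{proposition}\label{prop:examples}
There is an internal evaluation other than $\max$ with $V^T(E)=V(E)$ for all $E$. There is a continuous internal evaluation other than $\max$ with $V_m(E)=V(E)$ for all $E$ and $m=\max_i|T_i|^2$.
\end{proposition}

\begin{proof}
For internal $\V$, \eqref{eq:best} gives $V(E)\leq\max S(D^*)$. First let $\V=\max$, except that $\V(\{0,1\})=0$. If $S(D^*)\neq\{0,1\}$, then $D^*$ is optimal. Otherwise, replace its outcome by a fixed one with probability $\varepsilon\in(0,1)$. The equilibria are unchanged and the payoff set has diameter $1-\varepsilon$, so its value is its maximum, which tends to $1$ as $\varepsilon\to0$.

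Next let $\V(S)=\max S-\max\{0,\frac1{10}-d_H(S,\{0,1\})\}$, which is continuous and internal. If $d_H(S(D^*),\{0,1\})\geq\frac1{10}$, then $D^*$ is optimal. Otherwise, Lemma~\ref{lem:repeat} below, with $K=2$, gives a payoff set with the same maximum and a member within $\frac1{10}$ of $\frac12$. That set is evaluated at its maximum.
\end{proof}

\section{Direct mechanisms proof}\label{sec:direct}

A \textit{scored game} $\Gamma$ is a finite two-player game in which each player has an action labeled $0$, together with a real function $P$ on action profiles. Write $G_i(x_i,x_j)$ for player $i$'s payoff, with his own action first, and $S(\Gamma)$ for the set of expected values of $P$ at Nash equilibria. The game \textit{peaks at $b$} if $P(0,0)=b$ and $P<b$ at every other profile. An \textit{extension} of $\Gamma$ adds actions and leaves $G_1$, $G_2$, and $P$ unchanged on the old profiles.

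\begin{lemma}\label{lem:games}
Let $S\in\cS$ and $b=\max S$. There is a scored game $\Gamma$ with $S(\Gamma)=S$ that has an extension $\Gamma^+$ with $S(\Gamma^+)=\{b-1,b\}$. If $S=\{b-1,b\}$, it also has an extension $\Gamma^{++}$ with $S(\Gamma^{++})=\{b\}$. All these games peak at $b$.
\end{lemma}

\begin{lemma}\label{lem:embed}
Let $\Gamma^+$ extend $\Gamma$ and peak at $b$. There is an environment with two agents, private values, independent uniform types, and $v\leq b$ in which:
\begin{enumerate}
\item some mechanism $M$ has $S(M)=S(\Gamma^+)$;
\item every direct mechanism $D$ with $b\in S(D)$ has $S(D)=S(\Gamma)$.
\end{enumerate}
\end{lemma}

These are proved in Appendices~\ref{app:games} and~\ref{app:embed}.

\begin{proof}[Proof of Theorem~\ref{thm:direct}]
Under (iii), \eqref{eq:best} gives $S(D^*)\sim\{\max S(D^*)\}\succsim\{\max S(M)\}\sim S(M)$, which is (i). Plainly (i) implies (ii). Assume (ii).

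Given $S\in\cS$, take $\Gamma$ from Lemma~\ref{lem:games}. Give each agent one type, let the outcomes be the action profiles of $\Gamma$, and let the payoffs be $G_1$, $G_2$, and $P$. Playing $\Gamma$ is a mechanism with payoff set $S$. A direct mechanism is a single lottery, so its payoff set is $\{s\}$ for some $s\leq\max S$. Hence
\begin{equation}\label{eq:upper}
\{\max S\}\succsim S\qquad\text{for every }S\in\cS.
\end{equation}

Next, whenever $\Gamma^+$ extends $\Gamma$ and peaks at $b$,
\begin{equation}\label{eq:step}
S(\Gamma^+)\succsim\{b\}\quad\implies\quad S(\Gamma)\succsim\{b\}.
\end{equation}
Indeed, in the environment of Lemma~\ref{lem:embed}, (ii) and \eqref{eq:upper} supply a direct mechanism $D$ with $\{\max S(D)\}\succsim S(D)\succsim S(\Gamma^+)\succsim\{b\}$. Thus $\max S(D)\geq b$, and $v\leq b$ gives $b\in S(D)$. So $S(\Gamma)=S(D)\succsim\{b\}$.

Fix $S\in\cS$ with maximum $b$. Applying \eqref{eq:step} to the game for $\{b-1,b\}$ and its extension $\Gamma^{++}$ gives $\{b-1,b\}\succsim\{b\}$. Applying it to the game for $S$ and its extension $\Gamma^+$ then gives $S\succsim\{b\}$. With \eqref{eq:upper}, this is (iii).
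\end{proof}

\section{Bounded messages proof}\label{sec:bounded}

The first lemma finds an equilibrium in an arbitrary mechanism. Under private values, a \textit{loss function} for type $t_i$ is a function on message profiles of the form $\ell(r)=\alpha-\beta u_i(g(r),t_i)$ with $\beta>0$. His best replies are the messages that minimize its expectation.

\begin{lemma}\label{lem:anchor}
Consider two agents with private values and independent types, where agent 1 has an indifferent type of probability $\pi$. Fix a mechanism with $|A_2|\leq m$, a function $d\colon A\to[0,\infty)$, and $c\geq1$. Suppose that every type of either agent who is not indifferent has a loss function $\ell$ with $d\leq\ell\leq cd$. Then in some equilibrium
\[\E[d]\leq c\left(c^2/\pi\right)^{m-1}\min_{r\in A}d(r).\]
\end{lemma}

\begin{proof}
Let $\Lambda=c^2/\pi$, and let $r_1^*$ be agent 1's message in a profile that minimizes $d$. Number agent 2's messages $1,\dots,|A_2|$ so that $d_k\coloneqq d(r_1^*,k)$ is nondecreasing in $k$. Then $d_1=\min d$. Let $k^*$ be the first $k$ with $d_{k+1}>\Lambda d_k$, or $|A_2|$ if there is none. Put $\delta=d_{k^*}$, so that $\delta\leq\Lambda^{m-1}\min d$.

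Consider the restricted game in which agent 1's indifferent types must send $r_1^*$ and all types of agent 2 must choose from $\{1,\dots,k^*\}$. It is finite, so it has an equilibrium. Let $\mu_i$ be the unconditional distribution of agent $i$'s message in that equilibrium, and extend $d$ and the loss functions bilinearly. By independence, every type of agent $i$ faces the distribution $\mu_j$.

The restriction on agent 2 gives $d(r_1^*,\mu_2)\leq\delta$. If $r_1$ is used by a type of agent 1 who is not indifferent, then
\[d(r_1,\mu_2)\leq\ell(r_1,\mu_2)\leq\ell(r_1^*,\mu_2)\leq c\delta.\]
Hence $\E[d]=d(\mu_1,\mu_2)\leq c\delta$.

It remains to check that no type gains by leaving the restriction. Indifferent types cannot gain, and agent 1's other types are unrestricted. A type of agent 2 who is not indifferent can play $\mu_2$, so his equilibrium loss is at most $\ell(\mu_1,\mu_2)\leq c^2\delta$. Since $\mu_1(r_1^*)\geq\pi$ and $d\geq0$, a message $k>k^*$ would cost him
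\[\ell(\mu_1,k)\geq d(\mu_1,k)\geq\pi d_k>\pi\Lambda\delta=c^2\delta.\qedhere\]
\end{proof}

Define the environment $E^*$ as follows. Two agents have independent types, uniform on $\{L,H,I\}$. The outcomes are a prize $w$, a default $o$, and tasks $y_1$ and $y_2$. Agent $i$'s utilities are
\[\begin{array}{c|cccc}
 & w & o & y_i & y_j\\ \hline
t_i=L & 1 & 0 & -7 & 0\\
t_i=H & 1 & 0 & 1/2 & 0\\
t_i=I & 0 & 0 & 0 & 0
\end{array}\]
The principal receives $9$ from $w$ at $(H,H)$, $-9$ from $w$ at $(L,L)$, and $0$ otherwise. Thus
\begin{equation}\label{eq:Pi}
\Pi=\Pr(w\mid H,H)-\Pr(w\mid L,L)\in[-1,1].
\end{equation}

\begin{lemma}\label{lem:star}
In $E^*$, for every $m\geq1$:
\begin{enumerate}
\item Some mechanism with $m$ messages per agent has $S(M)=\{1-2^{1-m}\}$.
\item If either agent has at most $m$ messages in $M$, then $\max S(M)\leq1-192^{-m}$ or $\min S(M)\leq1/2$.
\end{enumerate}
\end{lemma}

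The proof is in Appendix~\ref{app:star}.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
By \eqref{eq:best}, (iii) implies (i). Taking $m=\max_i|T_i|$ shows that (i) implies (ii). If (iii) fails, monotonicity gives $a<b$ with $\gamma=b-\V([a,b])>0$, so it suffices to prove \eqref{eq:rate}.

Let $E$ be $E^*$ with $v$ replaced by $b+2(b-a)(v-1)$. This leaves equilibria unchanged and sends the payoffs $1$ and $1/2$ to $b$ and $a$. No expected payoff exceeds $b$, so $V(E)\leq b$. Lemma~\ref{lem:star}(i) gives $V_m(E)\geq b-4(b-a)2^{-m}$. Hence $V(E)=b$, and the upper bound follows.

Now let either agent have at most $m$ messages in $M$, and apply Lemma~\ref{lem:star}(ii). In the first case, $\V(S(M))\leq\max S(M)\leq b-2(b-a)192^{-m}$. In the second, $\min S(M)\leq a$, so $\V(S(M))\leq\V([a,b])=b-\gamma$. Since $\gamma\leq b-a$, both bounds are at most $b-\gamma\cdot192^{-m}$.
\end{proof}

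\section{Intervals proof}\label{sec:uniform}

The next two lemmas, proved in Appendix~\ref{app:sums}, give two ways of adding payoff sets.

\begin{lemma}\label{lem:repeat}
For every direct mechanism $D$ and integer $K\geq1$, there is a mechanism with message sets $T_i^K$ whose payoff set is $\{(s_1+\dots+s_K)/K\colon s_1,\dots,s_K\in S(D)\}$.
\end{lemma}

\begin{lemma}\label{lem:sum}
Let $E^1,\dots,E^N$ be two-agent environments with a common outcome set, and let $S^k(M)$ be the payoff set of $M$ in $E^k$. There is a two-agent environment with that outcome set and independent uniform types, called their \emph{sum}, in which $S(M)=S^1(M)+\dots+S^N(M)$ for every $M$. Its type sets and principal's payoff do not depend on the agents' utilities in the summands.
\end{lemma}

For $\delta\in(0,1]$, call a two-agent environment \textit{$(m,\delta)$-hard} if:
\begin{enumerate}[label=\textnormal{(\alph*)}]
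\item every mechanism has $S(M)\subseteq[-1,1]$;
\item there are mechanisms with $S(M)=\{s\}$ for $s$ arbitrarily close to $1$;
\item every mechanism with at most $m$ messages per agent has $\max S(M)\leq1-\delta$ or $\min S(M)\leq2/3$.
\end{enumerate}
By Lemma~\ref{lem:star}, $E^*$ is $(m,192^{-m})$-hard for every $m$. If utilities may vary with $m$, then $\delta$ need not shrink.

\begin{lemma}\label{lem:hard}
For every $m$ there is an $(m,1)$-hard environment. These environments differ only in the agents' utilities.
\end{lemma}

I prove this in Appendix~\ref{app:hard}.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Assume (ii), and fix $R$ and $\varepsilon$. The closed subintervals of $[-R,R]$ form a compact subset of $\cS$, contained in the open set $\{S\colon\V(S)>\max S-\varepsilon\}$. So there is a $K$ such that every $S$ within distance $R/K$ of such an interval lies in that open set. Given $E$ with $|v|\leq R$, apply Lemma~\ref{lem:repeat} to $D^*$. The resulting payoff set has maximum $\max S(D^*)\geq V(E)$ and is within $R/K$ of $[\min S(D^*),\max S(D^*)]$. Thus (i) holds with $m=\max_i|T_i|^K$.

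Conversely, suppose $\V([a_0,b])<b$. By continuity there is a smallest $a\in(a_0,b]$ with $\V([a,b])=b$. Put $\beta=(a-a_0)/2$. The intervals $[a',b]$ with $a-2\beta\leq a'\leq a-\beta/3$ form a compact family on which $\V<b$. Hence there is an $\eta>0$ such that
\begin{equation}\label{eq:near}
d_H(S,[a',b])\leq\eta\ \text{ for some }a'\in[a-2\beta,a-\beta/3]\quad\implies\quad\V(S)\leq b-\eta.
\end{equation}
Fix an integer $N\geq\beta/\eta$.

Let $E^0$ be the environment with outcomes $z\in\{-1,1\}$ in which agent 1 has equally likely types $\theta\in\{-1,1\}$, agent 2 has one type, all utilities are zero, and $v=\frac{a+b}2+\frac{b-a}2z\theta$. Every strategy profile is an equilibrium, so every payoff set is an interval within $[a,b]$. Exchanging the strategies of agent 1's two types reflects the payoff about $\frac{a+b}2$. Every payoff set therefore has the form $[a+\rho,b-\rho]$ with $\rho\geq0$, and letting agent 1 choose $z$ gives $\rho=0$.

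Let $F$ be an $(m,\delta)$-hard environment, and let $E^1,\dots,E^N$ be copies of $F$ with $v$ replaced by $\frac\beta N(v-1)$. View $E^0,\dots,E^N$ as environments on the product of their outcome sets, with the payoffs in each depending only on its own coordinate. Let $\hat F$ be their sum. I claim that
\begin{equation}\label{eq:amplify}
V(\hat F)=b\qquad\text{and}\qquad V_m(\hat F)\leq b-\beta\delta/N.
\end{equation}

By (a), $S^k(M)\subseteq[-2\beta/N,0]$ for $k\geq1$, so $V(\hat F)\leq b$. The principal can ask each agent for one message per coordinate and run a separate mechanism on each. By (b), she thereby obtains payoff sets $[a-\varepsilon,b-\varepsilon]$ with $\varepsilon$ arbitrarily small. Continuity gives $V(\hat F)=b$.

Now let $M$ have at most $m$ messages per agent. If $\max S(M)\leq b-\beta\delta/N$, internality gives the required bound. Otherwise, $S^0(M)=[a+\rho,b-\rho]$ with $\rho<\beta\delta/N\leq\eta$, and $\max S^k(M)>-\beta\delta/N$ for every $k\geq1$. Applying (c) to the marginal of $g$ on coordinate $k$ gives $\min S^k(M)\leq-\beta/(3N)$. Therefore
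\[a'\coloneqq\min S(M)-\rho\in[a-2\beta,a-\beta/3].\]
The set $S(M)$ lies in $[a',b]$, and its extremes are within $\eta$ of $a'$ and $b$. To travel from its minimum to its maximum, sweep through the interval $S^0(M)$ and then move the other summands from their minima to their maxima one at a time. Each jump is at most $2\beta/N\leq2\eta$, so $d_H(S(M),[a',b])\leq\eta$. By \eqref{eq:near}, $\V(S(M))\leq b-\eta\leq b-\beta\delta/N$. This proves \eqref{eq:amplify}.

Taking $F$ from Lemma~\ref{lem:hard} gives, for every $m$, a loss of at least $\beta/N$ in an environment whose type sets and principal's payoff do not depend on $m$. So (i) fails. Taking $F=E^*$ gives one environment with a positive loss for every $m$.
\end{proof}

\section{Two types and no indifference}\label{sec:two}

The environment $E^*$ has an indifferent type, and the loss in it shrinks quickly. If the number of messages is fixed before the environment, indifferent types are unnecessary and the loss can be almost total.

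\begin{proposition}\label{prop:two}
For every $m\geq1$ and $\varepsilon\in(0,1)$, there is an environment with two agents, two independent types each, private values, eight outcomes, and no indifferent type in which:
\begin{enumerate}
\item The principal's expected payoff never exceeds $1$, and the best constant mechanism gives her $0$.
\item Some mechanism has a unique equilibrium, which gives her $1$.
\item Every mechanism with at most $m$ messages per agent has an equilibrium that gives her less than $\varepsilon$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:two}. If $\V$ is monotone and $\V([a,b])<b$, rescale $v$ so that $\varepsilon$ and $1$ become $a$ and $b$. Then $V_m(E)\leq\V([a,b])<b=V(E)$. So among monotone evaluations, only the maximum admits a bound on messages in terms of the numbers of types and outcomes, even on this small class of environments.

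Two questions remain open. I do not know whether a single private-values environment without indifferent types can defeat every $m$. And for evaluations that are not monotone, I have not characterized condition (ii) of Theorem~\ref{thm:bounded}: Theorem~\ref{thm:uniform} shows that, under continuity and internality, optimism about intervals is necessary for it.

\appendix
\section{Omitted proofs}

\subsection{Proof of Lemma~\ref{lem:games}}\label{app:games}

\begin{proof}
Write $S$ as a disjoint union of intervals $[a_k,b_k]$, $k=0,\dots,K$, with $b_0=b$. Player 1 chooses a pair $(k,s)$ with $s\in\{a_k,b_k\}$, and his action $(0,b)$ is the one labeled $0$. Player 2 chooses $l\in\{0,\dots,K\}$. Call $k$ and $l$ the players' indices. Both players receive $-\max\{k,l\}$. Let $P=s$ if $k=l$, and $P=b-1$ otherwise. This game $\Gamma$ peaks at $b$.

An action is a best reply exactly when its index is at most the smallest index that the opponent uses. A profile is therefore an equilibrium exactly when both players use one and the same index $k$. Player 1 may mix freely between the endpoints of $[a_k,b_k]$, so $S(\Gamma)=S$.

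For $\Gamma^+$, give each player a new action $C$, and let $P=b-1$ whenever $C$ is played. Set $G_i(C,0)=0$, set $G_i(C,x_j)=1$ for every $x_j\neq0$ including $C$, and set $G_i(x_i,C)=0$ for $x_i\neq C$. Old actions never pay more than $0$. So if one player puts probability less than one on $0$, the other's unique best reply is $C$, to which the unique best reply is again $C$. Both $(0,0)$ and $(C,C)$ are equilibria, and hence $S(\Gamma^+)=\{b-1,b\}$.

If $S=\{b-1,b\}$, each player has two actions in $\Gamma$, which I label by their indices. For $\Gamma^{++}$, again add $C$ with $P=b-1$ whenever it is played, and let $G_i$ be
\[\begin{array}{c|ccc}
 & x_j=0 & x_j=1 & x_j=C\\ \hline
x_i=0 & 0 & -1 & 0\\
x_i=1 & -1 & -1 & -1\\
x_i=C & -1/2 & 0 & -1/2
\end{array}\]
As in \citet{W26a}, $C$ strictly dominates $1$, and after $1$ is deleted, $0$ strictly dominates $C$. Hence $S(\Gamma^{++})=\{b\}$.
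\end{proof}

\subsection{Proof of Lemma~\ref{lem:embed}}\label{app:embed}

\begin{proof}
Let $T_i$ and $Z_i\supseteq T_i$ be player $i$'s action sets in $\Gamma$ and $\Gamma^+$, and let $N_i=|T_i|$. Types are independent and uniform on the sets $T_i$, and $X=Z_1\times Z_2$. Define
\[u_i(x,t_i)=\begin{cases}
\ind{x_i=t_i}, & t_i\neq0,\\[2pt]
N_jG_i(x_i,x_j)-\sum_{r\in T_j\setminus\{0\}}G_i(x_i,r), & t_i=0.
\end{cases}\]
For $t\neq(0,0)$ let $v(x,t)=b-\varepsilon\ind{x\neq t}$, and let
\[v(x,(0,0))=b-N_1N_2\bigl(b-P(x)\bigr)+\varepsilon(N_2-1)\ind{x_1\neq0}+\varepsilon(N_1-1)\ind{x_2\neq0}.\]
Because $\Gamma^+$ peaks at $b$, I can choose $\varepsilon>0$ so small that $v(x,t)\leq b$, with equality exactly when $x=t$.

Let $M$ and $D^0$ be the mechanisms with message sets $Z_i$ and $T_i$, respectively, whose outcome is the message profile. In either one, a type $t_i\neq0$ has the strictly dominant message $t_i$. Suppose these types send it. If type $0$ of agent $j$ sends $x_j$, type $0$ of agent $i$ obtains from $x_i$ the expected utility
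\[\frac1{N_j}\Bigl[N_jG_i(x_i,x_j)+\sum_{r\in T_j\setminus\{0\}}N_jG_i(x_i,r)\Bigr]-\sum_{r\in T_j\setminus\{0\}}G_i(x_i,r)=G_i(x_i,x_j).\]
The principal loses $\varepsilon\ind{x_i\neq0}$ at each of the $N_j-1$ profiles with $t_i=0\neq t_j$. These losses cancel the $\varepsilon$-terms at $(0,0)$, so her expected payoff is $P(x_1,x_2)$. Hence $S(M)=S(\Gamma^+)$ and $S(D^0)=S(\Gamma)$.

Part (ii) now follows by Whitmeyer's counting argument. Suppose a strategy profile in a direct mechanism $D$ gives the principal $b$. Then every report profile used at $t$ yields the outcome $t$ with certainty. Two types of the same agent therefore never use the same report. As there are only as many reports as types, each type uses exactly one, and all reports are used. So $D$ is $D^0$ with each agent's reports renamed, and $S(D)=S(\Gamma)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:star}}\label{app:star}

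\begin{proof}
For (i), each agent names $k_i\in\{0,\dots,m-1\}$, and
\[\Pr(w)=1-2^{-\min\{k_1,k_2\}},\qquad\Pr(y_i)=\max\left\{0,\,2^{-k_j}-2^{-k_i-1}\right\}\quad(i=1,2).\]
These three numbers sum to $1$ if $k_1=k_2$, and to $1-2^{-\max\{k_1,k_2\}-1}$ otherwise. The remaining probability goes to $o$. When agent $i$ raises his message from $k-1$ to $k$,
\[\Pr(w)\text{ rises by }2^{-k}\ind{k_j\geq k},\qquad\Pr(y_i)\text{ rises by }2^{-k-1}\ind{k_j\leq k}.\]
Type $H$ strictly gains from every such step, so he names $m-1$ in every equilibrium.

Fix an equilibrium, and let $k$ be the largest message used by type $L$ of either agent, say agent $i$. Then $\Pr(k_j\leq k)\geq1/3$. If $k\geq1$, the utility of $k$ to this type, less that of $k-1$, is
\[2^{-k}\left(\Pr(k_j\geq k)-\tfrac72\Pr(k_j\leq k)\right)\leq2^{-k}\left(1-\tfrac76\right)<0,\]
a contradiction. So both types $L$ name $0$, and \eqref{eq:Pi} gives $\Pi=1-2^{1-m}$.

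For (ii), assume by symmetry that $|A_2|\leq m$. Let $d(r)=1-g(r)(w)$. Type $L$ has the loss function $1-u_i$, which lies between $d$ and $8d$. Type $H$ has the loss function $2(1-u_i)$, which lies between $d$ and $2d$. Lemma~\ref{lem:anchor} thus applies with $c=8$ and $\pi=1/3$, so that $c^2/\pi=192$.

If $\max S(M)>1-192^{-m}$, then \eqref{eq:Pi} implies $\min d<192^{-m}$. Some equilibrium then has $\E[d]\leq8/192=1/24$. In that equilibrium,
\[\Pi\leq1-\Pr(w\mid L,L)=\E[d\mid L,L]\leq9\,\E[d]<\tfrac12.\qedhere\]
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:repeat} and~\ref{lem:sum}}\label{app:sums}

\begin{proof}[Proof of Lemma~\ref{lem:repeat}]
Each agent sends $K$ reports. The mechanism draws $k$ uniformly from $\{1,\dots,K\}$ and applies $D$ to the agents' $k$th reports. Given a profile $\sigma$, let $\sigma^k$ be the profile in $D$ obtained by taking each type's marginal on his $k$th report. Every expected payoff under $\sigma$ is the average of the corresponding payoffs under $\sigma^1,\dots,\sigma^K$, and a type can change one marginal without changing the others. So $\sigma$ is an equilibrium if and only if every $\sigma^k$ is an equilibrium of $D$. Any list of $K$ equilibria of $D$ arises in this way.
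\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
Mark the primitives of $E^k$ with a superscript $k$. Let $T_i$ be the disjoint union of the sets $T_i^k$, with the uniform prior on $T=T_1\times T_2$. For $t\in T_1^k\times T_2^k$, set
\[u_i(x,t)=|T|\,p^k(t)\,u_i^k(x,t),\qquad v(x,t)=|T|\,p^k(t)\,v^k(x,t).\]
When the two types come from different summands, set all payoffs to zero. A strategy profile is a list $(\sigma^1,\dots,\sigma^N)$ of profiles, one for each summand. For a type in $T_i^k$, the expected utility of each message is a fixed positive multiple of its expected utility in $E^k$ against $\sigma_j^k$. Hence the list is an equilibrium if and only if each $\sigma^k$ is an equilibrium in $E^k$. The principal's expected payoff is the sum of her expected payoffs in the summands.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:hard}}\label{app:hard}

\begin{proof}
Let $\kappa=36^{-m}$. I take the sum of two environments, $E^+$ and $E^-$, on the outcomes $\{w,o,y_1,y_2\}$. In $E^+$, each agent has the single type $H$, and $v=\ind{x=w}$. In $E^-$, agent 2 has the single type $L$, agent 1 is $L$ with probability $3/4$ and indifferent otherwise, and $v=-\ind{x=w}$. Agent $i$'s utilities are
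\[\begin{array}{c|cccc}
 & w & o & y_i & y_j\\ \hline
t_i=L & 1 & 0 & -1-\kappa & -1+\kappa\\
t_i=H & 1 & 0 & 1/2 & 1/2
\end{array}\]
Property (a) is immediate.

For (b), fix $\varepsilon\in(0,1)$ and an integer $K\geq3/(\varepsilon\kappa)$. Each agent names $k_i\in\{0,\dots,K\}$. With probability $\varepsilon$, the outcome is the task $y_i$ of the agent who names more, with ties broken by a fair coin. Otherwise it is $w$ with probability $\min\{k_1,k_2\}/K$, each task with probability $|k_1-k_2|/(2K)$, and $o$ with the remaining probability. Type $H$ receives $(1-\varepsilon)(k_1+k_2)/(2K)+\varepsilon/2$. So in $E^+$ both agents name $K$, and the principal receives $1-\varepsilon$. Type $L$ of agent $i$ receives
\[\tau\bigl(\min\{k_1,k_2\}-|k_1-k_2|\bigr)-\varepsilon-\varepsilon\kappa\sgn(k_i-k_j),\qquad\text{where }\tau=\frac{1-\varepsilon}K.\]
In an equilibrium of $E^-$, suppose that the largest message used by a type $L$ is $k\geq1$, and that agent $i$ uses it. Switching to $k-1$ gains him at least $\tau$ if $k_j<k$, gains $\varepsilon\kappa-2\tau\geq\tau$ if $k_j=k$, and loses $2\tau$ if $k_j>k$. The last event has probability at most $1/4$, so he gains at least $\tau/4$, a contradiction. Thus agent 2 names $0$, the prize is never awarded in $E^-$, and the payoff set in the sum is $\{1-\varepsilon\}$.

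For (c), take any mechanism with at most $m$ messages per agent. Let
\[\bar u(r)=g(r)(w)-g(r)(y_1)-g(r)(y_2),\qquad h=\max_r\bar u(r),\qquad q=\max_rg(r)(w),\]
so that $h\geq2q-1$. Put $d=h-\bar u+\kappa$, whose minimum is $\kappa$. The utility of type $L$ differs from $\bar u$ by at most $\kappa$, so his loss function $h+2\kappa-u_i$ lies between $d$ and $d+2\kappa\leq3d$. Lemma~\ref{lem:anchor}, with $c=3$ and $\pi=1/4$, gives an equilibrium in $E^-$ with $\E[d]\leq3\cdot36^{m-1}\kappa<1/3$. In it,
\[\Pr(w)\geq\E[\bar u]\geq h-\tfrac13\geq2q-\tfrac43.\]
Every equilibrium in $E^+$ gives the principal at most $q$. In the sum, therefore, $\min S(M)\leq q-\max\{0,2q-\frac43\}\leq\frac23$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:two}}\label{app:two}

\begin{proof}
Let $\kappa=\varepsilon(16m)^{-m}$ and $\pi=\kappa/8$. Each agent is independently $H$ with probability $\pi$ and $L$ otherwise. An outcome is a triple $(y,z_1,z_2)\in\{0,1\}^3$, and
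\[u_i(x,L)=y-\kappa z_i,\qquad u_i(x,H)=z_i,\qquad v(x,t)=y\left(\frac{\ind{t=(H,H)}}{\pi^2}-\frac{\ind{t_1=L}}{\kappa(1-\pi)}\right).\]
Then $\Pi=\Pr(y=1\mid H,H)-\kappa^{-1}\Pr(y=1\mid t_1=L)$, which gives (i).

For (ii), fix an integer $K\geq4/\kappa$. Agent $i$ sends a level $k_i\in\{0,\dots,K\}$ or a special message $\top$, which counts as level $K$. The coordinates of the outcome are drawn independently, with $\Pr(y=1)=\min\{k_1,k_2\}/K$. If agent $i$ sends $\top$, then $z_i=1$. Otherwise,
\[\Pr(z_i=1)=\frac14\left(\frac{k_i}K+\ind{k_i\geq k_j}\right)\leq\frac12.\]
The message $\top$ is strictly dominant for type $H$, and is strictly dominated by the message $K$ for type $L$.

Suppose that in some equilibrium the largest level used by a type $L$ is $k\geq1$, and that agent $i$ uses it. Switching to $k-1$ always saves him $\kappa/(4K)$. If $k_j<k$, his payoff is otherwise unchanged. If $k_j=k$, he loses $1/K$ but saves a further $\kappa/4\geq1/K$. If $k_j>k$, which has probability at most $\pi$, he loses $1/K$. He thus gains at least $(\kappa/4-\pi)/K>0$, a contradiction. In the unique equilibrium, types $L$ send $0$ and types $H$ send $\top$, so $\Pi=1$.

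For (iii), let $q(r)$ be the probability of $y=1$ after the messages $r$. If $q<\varepsilon$ everywhere, every equilibrium has $\Pi<\varepsilon$. Otherwise, call $\max_{r_1}q(r_1,r_2)$ the \textit{height} of agent 2's message $r_2$. At most $m-1$ heights are below $\varepsilon$. So for some $\lambda\in\{\varepsilon(16m)^{-k}\colon0\leq k\leq m-1\}$, no height lies in $[\lambda/(16m),\lambda)$. Note that $\kappa\leq\lambda/(16m)$. Call a message \textit{tall} if its height is at least $\lambda$. There is at least one.

Take an equilibrium of the game in which agent 2's type $L$ is restricted to tall messages, and let $\mu_1$ and $\mu_2$ be the unconditional message distributions. Some tall message has probability at least $(1-\pi)/m\geq1/(2m)$. Agent 1's type $L$ can therefore secure $\lambda/(2m)-\kappa\geq\lambda/(4m)$, and so
\begin{equation}\label{eq:leak}
\Pr(y=1\mid t_1=L)\geq\frac\lambda{4m}\geq4\kappa.
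\end{equation}
It follows that $q(\mu_1,\mu_2)\geq\lambda/(8m)$, so some $r_2$ has $q(\mu_1,r_2)\geq\lambda/(8m)$. By the choice of $\lambda$, this message is tall. It gives agent 2's type $L$ at least $\lambda/(8m)-\kappa\geq\lambda/(16m)$, whereas every message that is not tall gives him less than $\lambda/(16m)$. The profile is thus an equilibrium without the restriction, and \eqref{eq:leak} gives $\Pi\leq1-4<\varepsilon$.
\end{proof}

\end{document}
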